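\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Adaptive Biasing Force methods with many reaction coordinates:\\
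dimension-free rates and polynomial cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Adaptive Biasing Force method learns a function of $m$ reaction coordinates, and with histogram estimators its cost is exponential in $m$. We prove that this obstruction can be removed in two ways. First, we consider $N$ replicas whose bias is a least squares fit on a finite dictionary. Up to a regression error, this system approaches the ideally biased measure at an explicit exponential rate, which depends neither on $m$ nor on the free energy landscape. The bound is uniform in time and covers the Euler scheme. A free energy with interactions of bounded order is thus computed at a cost polynomial in $m$ and in the barrier heights. Second, we prove that the dynamics of Chipot and Leli\`evre, which uses one bias per coordinate, converges exponentially for every potential and every $m$, without their weak coupling assumption. For chain molecules the rate is independent of $m$.
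\end{abstract}

\section{Introduction}

Section~\ref{sec:context} explains why the number of reaction coordinates limits adaptive methods. Section~\ref{sec:dyn} defines the two dynamics under study. Section~\ref{sec:pres} describes the results and compares them with earlier work.

\subsection{Free energy and the number of reaction coordinates}\label{sec:context}

Let $\T=\R/\Z$ and let $V$ be a smooth potential on $\T^m\times\T^n$. The inverse temperature is absorbed in $V$. In a configuration $z=(x,y)$, the vector $x\in\T^m$ collects the reaction coordinates and $y\in\T^n$ the other degrees of freedom. Curved reaction coordinates are discussed in Remark~\ref{rem:curved}. The free energy, the conditional measures and the local mean force are
\[
A(x)=-\ln\int_{\T^n}e^{-V(x,y)}dy,\qquad \mu_x(dy)=e^{-V(x,y)+A(x)}dy,\qquad F=\nabla_xV .
\]
They are related by $\nabla A(x)=\int F(x,\cdot)\,d\mu_x$. Under the \emph{ideally biased} probability density
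\[
\psi_\infty=e^{-V+A},
\]
the variable $x$ is uniform, so that no barrier remains along the reaction coordinates.

The Adaptive Biasing Force (ABF) method \cite{DP,HC} adds to the Langevin dynamics a running estimate of $\nabla A$, namely the conditional expectation of $F$ given $x$. Leli\`evre, Otto, Rousset and Stoltz \cite{LORS} proved that, with infinitely many replicas, the law converges to $\psi_\infty$ at a rate that ignores the barriers of $A$. In an actual computation the conditional expectation is estimated bin by bin, and the number of bins is exponential in $m$. For this reason the method is rarely used with more than three or four coordinates \cite{CL,ELM}, whereas a flexible molecule has many slow torsion angles. The natural remedy is to restrict the form of the bias. It raises two questions.
\begin{itemize}
\item[{\bf [Q1]}] If the admissible biases can approximate $A$, does the method find $A$ at a cost polynomial in $m$ and in the barrier heights?
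\item[{\bf [Q2]}] If the bias is a sum of functions of one coordinate, and thus cannot represent the couplings, does the method converge? Can its rate be independent of $m$?
\end{itemize}
In both cases the joint law of the reaction coordinates no longer solves a heat equation, which was the starting point of the proof in \cite{LORS}.

\subsection{Two dynamics with a restricted bias}\label{sec:dyn}

\paragraph{The least squares dynamics.}
Choose a finite nonempty set of wave vectors $q\in\Z^m\setminus\{0\}$, no two of which are opposite. The \emph{dictionary} $\varphi_1,\dots,\varphi_p$ consists of the functions
\[
\frac{\cos(2\pi q\cdot x)}{2\pi|q|},\qquad \frac{\sin(2\pi q\cdot x)}{2\pi|q|}.
\]
For $\theta\in\R^p$, set $B_\theta=\sum_j\theta_j\varphi_j$. Given $\eta\in(0,1]$ and independent Brownian motions $W^k$, the replicas $Z^k=(X^k,Y^k)$, $1\le k\le N$, evolve according to
\begin{equation}\label{eq:LS}
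\boxed{\;
\begin{aligned}
dZ^k_t&=-\nabla(V-B_{\theta_t})(Z_t^k)\,dt+\sqrt2\,dW^k_t,\\
\theta_t&=\argmin_{\theta\in\R^p}\ \frac1N\sum_{k=1}^N\big|F(Z^k_t)-\nabla B_\theta(X^k_t)\big|^2+\eta|\theta|^2 .
\end{aligned}\;}
\end{equation}
We also consider the Euler scheme for \eqref{eq:LS} with time step $h>0$. One step requires $N$ evaluations of $\nabla V$ and the solution of a $p\times p$ linear system. By convention, $h=0$ refers to continuous time.

\paragraph{The generalized ABF dynamics.}
Chipot and Leli\`evre \cite{CL} proposed to keep one function of one variable per coordinate. We write $\partial_i=\partial_{x_i}$. With infinitely many replicas, the density $\psi$ solves
\begin{equation}\label{eq:G}
\boxed{\;
\partial_t\psi=\dv(\nabla\psi+\psi\nabla V)-\sum_{i=1}^m\partial_i(b_i\psi),\qquad
b_i(t,x_i)=\E_{\psi_t}[\partial_iV\,|\,x_i].\;}
\end{equation}

\subsection{Presentation of the main results}\label{sec:pres}

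Theorem~\ref{th:LS} and Corollary~\ref{cor:poly} answer [Q1] positively, with finitely many replicas and a finite time step. The reaction coordinates may be coupled with arbitrary strength. The proof rests on an exact identity. The quadratic penalty in \eqref{eq:LS} makes the entropy, plus a quadratic function of the empirical Fourier coefficients, decrease up to a term bounded independently of $N$. This identity replaces the heat equation, and it does not require a lower bound on the empirical Gram matrix.

Theorem~\ref{th:G} and Proposition~\ref{prop:chain} answer [Q2] positively. Here we apply a logarithmic Sobolev inequality to a Gibbs measure built from the \emph{current} conditional expectations. We then return to the stationary state through Csisz\'ar's Pythagorean identity \cite{Cs}.

Let us recall what is known. Particle approximations of ABF were justified on bounded time intervals in \cite{JLR}. Least squares projections of the bias were analyzed with infinitely many replicas in \cite{AL}, and along one trajectory in \cite{BBM,ELM}. The work \cite{ELM} is the closest to [Q1]. It introduces a penalized least squares functional similar to ours, and a tensor approximation designed for large $m$. It proves long-time convergence when the minimization is exact, and separately the convergence of the tensor algorithm, but no bound on the cost in terms of $m$. Regression of forces on basis functions is also used in practice \cite{MV,MBC}. A free energy penalized through the marginal law appears in \cite{LLM}, for an adaptive biasing \emph{potential} method with infinitely many replicas.

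For \eqref{eq:G}, exponential convergence is proved in \cite{CL} when $m=2$, under a smallness condition on the mixed derivatives of $V$. Uniqueness of the stationary state is deduced there under the same condition. A closely related equation was introduced for entropic optimal transport by Conforti, Lacker and Pal \cite{CLP}. They prove convergence without a rate for general costs. They obtain exponential convergence for the quadratic cost when the regularization is large or the marginals are Gaussian. A local version of their functional inequality is proved in \cite{FSZ}. These works concern two marginals.

We borrow the two-scale estimates from \cite{LORS,OR}, and the interpolation of the Euler scheme from \cite{VW}. Entropy inequalities with a defect for $N$-particle systems were used in \cite{CRW} for mean field Langevin dynamics. The results are stated in Section~\ref{sec:res} and proved in Section~\ref{sec:proofs}.

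\section{Precise statements of the results}\label{sec:res}

After fixing notation in Section~\ref{sec:ent}, we treat the dynamics \eqref{eq:LS} in Section~\ref{sec:LS} and the dynamics \eqref{eq:G} in Section~\ref{sec:G}.

\subsection{Entropy, Fisher information and assumptions}\label{sec:ent}

For probability densities $\nu$ and $\pi$ on a torus, let
\[
H(\nu|\pi)=\int\nu\ln\frac\nu\pi,\qquad I(\nu|\pi)=\int\Big|\nabla\ln\frac\nu\pi\Big|^2\nu .
\]
We say that $\pi$ satisfies LSI($\rho$) if $H(\cdot|\pi)\le I(\cdot|\pi)/(2\rho)$. We use the following classical facts, see \cite{BGL,OV}.
\begin{itemize}
\item A product of measures satisfying LSI($\rho$) satisfies LSI($\rho$). The uniform measure on any torus $\T^d$ satisfies LSI($4\pi^2$), and this constant is optimal.
\item If $\pi$ satisfies LSI($\rho$), a probability measure proportional to $e^U\pi$ satisfies LSI($\rho e^{-\operatorname{osc}U}$), where $\operatorname{osc}U=\sup U-\inf U$ (Holley--Stroock).
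\item LSI($\rho$) implies the Poincar\'e inequality $\operatorname{Var}_\pi f\le\rho^{-1}\int|\nabla f|^2\pi$. It also implies Talagrand's inequality $W_2(\nu,\pi)^2\le 2H(\nu|\pi)/\rho$, where $W_2$ is the quadratic Wasserstein distance.
\item For bounded real $f$, $|\int f(\nu-\pi)|^2\le\frac12(\operatorname{osc}f)^2H(\nu|\pi)$ (Pinsker).
\end{itemize}

Throughout the paper we make the two microscopic assumptions of \cite{LORS}:
\begin{itemize}
\item[{\bf [H1]}] For every $x$, the map $y\mapsto F(x,y)\in\R^m$ is $M$-Lipschitz.
\item[{\bf [H2]}] For every $x$, the measure $\mu_x$ satisfies LSI($\rho$).
\end{itemize}
Every smooth $V$ satisfies them for some $M\geq0$ and $\rho>0$, so their role is to name the constants. \emph{Adding an arbitrary function of $x$ to $V$ changes neither $M$ nor $\rho$.} We set
\[
\kappa=1+M^2/\rho^2 .
\]
Finally, $L\ge1$ denotes a bound on $|\nabla V|$ and on the operator norm $|\nabla^2V|_\op$. One may always take $M\le L$.

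\subsection{Convergence of the least squares dynamics}\label{sec:LS}

We have $-\Delta\varphi_j=\nu_j\varphi_j$, where $\nu_j=4\pi^2|q|^2$ and $q$ is the wave vector of $\varphi_j$. Let $\ell=\sum_j\nu_j$. The quality of the dictionary is measured by
\begin{equation}\label{eq:sigma}
\sigma^2=\min_{\theta\in\R^p}\Big\{\|\nabla A-\nabla B_\theta\|_{L^\infty}^2+\eta|\theta|^2\Big\}.
\end{equation}
The replicas start independently with a common smooth positive density. We denote by $\Psi_t$ their joint density, and we set
\[
E(t)=\frac1N H\big(\Psi_t\,\big|\,\psi_\infty^{\otimes N}\big).
\]
By exchangeability, the law of one replica has entropy at most $E(t)$ with respect to $\psi_\infty$.

\begin{theorem}[Convergence at a dimension-free rate]\label{th:LS}
Let $0\le h\le L^{-2}$, and define $\lambda$ by
\begin{equation}\label{eq:lambda}
\boxed{\ \frac1\lambda=\frac1\rho+\frac13\Big(1+\frac{M^2}{\rho^2}\Big).\ }
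\end{equation}
For every $t\ge0$ (a multiple of $h$ if $h>0$),
\begin{equation}\label{eq:main}
E(t)\le e^{-\lambda t}\Big(E(0)+\frac p\eta+\sigma^2\Big)+\frac1\lambda\Big(2\sigma^2+\frac{C_1}N+C_2h\Big),
\end{equation}
where
\[
C_1=p^2L^2+\frac{pM^2}\rho+\frac{2\ell}\eta,\qquad C_2=\frac{54\,(m+n)\,p\,\ell L^2}{\eta^2}.
\]
Moreover, for a universal constant $c$, the biasing force satisfies
\begin{equation}\label{eq:force}
\E\int_{\T^m}\min\big(1,|\nabla B_{\theta_t}-\nabla A|^2\big)dx
\le c\Big[\Big(1+\frac{M^2}\rho\Big)\Big(E(t)+\frac pN\Big)+\sigma^2+\frac pN\ln\frac{LNp}\eta\Big].
\end{equation}
\end{theorem}

Suppose for instance that $\nabla A$ lies in the span of the $\nabla\varphi_j$, and take $h=0$ and $\eta=N^{-1/2}$. Then $E(t)=O(N^{-1/2})$ uniformly for $t\ge\lambda^{-1}\ln N$.

We say that $A$ has \emph{order} $s$ if it is a sum of functions that each depend on at most $s$ coordinates. Neither these functions nor the coordinates they involve need to be known.

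\begin{corollary}[Polynomial cost]\label{cor:poly}
Fix $s\geq 1$, assume that $A$ has order $s$, and let $\delta\in(0,1)$. Start the replicas from the uniform law. One can choose the dictionary, $\eta$, $N$, $h>0$ and $t$, in terms of $s,m,n,L,\rho,\delta$ only, so that the left-hand sides of \eqref{eq:main} and \eqref{eq:force} are at most $\delta$. The number of evaluations of $\nabla V$ and of arithmetic operations is then polynomial in $m+n$, $L$, $1/\rho$ and $1/\delta$.
\end{corollary}

\begin{remark}[On the rate]
The two-scale criterion \cite{OR} gives $\psi_\infty$ a logarithmic Sobolev constant whose inverse is at most $1/\rho+\kappa/(4\pi^2)$. Up to a universal factor, \eqref{eq:lambda} is therefore the rate that this criterion would guarantee if $A$ were known in advance. The factor $\kappa$ is absent from the rate in \cite{LORS}, where the whole marginal law of $x$ is flattened. The barrier heights enter \eqref{eq:main} only polynomially, through $L$ and $\sigma$.
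\end{remark}

\begin{remark}[An example]
Let $V=U(x)+\sum_SV_S(x_S,y_S)$, where the sets $S\subset\{1,\dots,m\}$ have at most $s$ elements, each index belongs to at most $d$ of them, and the groups of variables $y_S$ are disjoint. If $U$ has order $s$, so does $A$. One can take for $\rho$ the smallest of the constants of the $V_S$, and for $M$ the largest of their constants times $\sqrt d$. Hence $\lambda$ depends neither on $m$ nor on $U$, which may be a spin glass energy at any temperature.
\end{remark}

\begin{remark}[Curved reaction coordinates]\label{rem:curved}
Given a potential $U$ on $\T^n$ and a smooth map $\xi:\T^n\to\T^m$, one may use extended variables as in \cite{LORS,ELM}, with
$V(x,y)=U(y)+\zeta\sum_i\big(1-\cos2\pi(x_i-\xi_i(y))\big)$ and $\zeta>0$.
Our results apply to the free energy of this extended system. The gradients of the $\xi_i$ need not be orthogonal.
\end{remark}

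\subsection{A convergence result for the generalized ABF dynamics}\label{sec:G}

Since $A$ is bounded, the multi-marginal Schr\"odinger system has a bounded solution \cite{CaL}. That is, there are bounded functions $a_i$ on $\T$ such that
\[
\psi_*=\exp\Big(-V+\sum_ia_i(x_i)\Big)
\]
is a probability density under which each $x_i$ is uniform. The marginal conditions show that $a_i$ is smooth and that $a_i'=\E_{\psi_*}[\partial_iV|x_i]=\E_{\psi_*}[\partial_iA|x_i]$. Thus $\psi_*$ is a stationary state of \eqref{eq:G}.

We measure the couplings by
\[
K=\max_i\sup_{x_i=x_i'}|\partial_iA(x)-\partial_iA(x')|,\qquad
K_V=\max_i\sup_{x_i=x_i'}|\partial_iV(x,y)-\partial_iV(x',y')| ,
\]
so that $K\le K_V$. Let $\mathcal B$ be the set of smooth functions $B=\sum_iB_i(x_i)$ on $\T^m$ such that $\int e^{-A+B}=1$ and $|\partial_iA-B_i'|\le2K$ for all $i$. Let $\gamma$ be the largest constant such that $e^{-A+B}$ satisfies LSI($\gamma$) for all $B\in\mathcal B$. Adding functions of one coordinate to $V$ leaves $K$, $K_V$ and $\gamma$ unchanged. We always have
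\begin{equation}\label{eq:gamma}
4\pi^2e^{-mK}\le\gamma\le4\pi^2 .
\end{equation}
The lower bound follows from $\operatorname{osc}(A-B)\le mK$. The upper bound holds because $\sum_ia_i$ belongs to $\mathcal B$ and gives a measure with uniform marginals.

\begin{theorem}[Convergence without weak coupling]\label{th:G}
Let $V$ be any smooth potential, and let $\psi$ be a smooth positive probability density solving \eqref{eq:G}. Denote by $\psi^i$ its marginal in $x_i$, let $J_0=\sum_i\|\partial_i\psi^i_0\|_{L^2}$, and define $\lambda_*>0$ by
\[
\boxed{\ \frac1{\lambda_*}=\frac1\rho+\Big(1+\frac{M^2}{\rho^2}\Big)\frac{e^{K/2}}\gamma .\ }
\]
Then, for all $t\ge0$ and all $i$,
\begin{gather*}
H(\psi_t|\psi_*)\le e^{-2\lambda_*t}H(\psi_0|\psi_*)+8K_VJ_0\,t\,e^{-\min(2\lambda_*,4\pi^2)t},\\
\int_\T|b_i(t,\cdot)-a_i'|^2\psi^i_t\le\tfrac12K_V^2\,H(\psi_t|\psi_*).
\end{gather*}
In particular, $\psi_*$ is the only smooth positive stationary state.
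\end{theorem}

The lower bound in \eqref{eq:gamma} is a worst case. It is far from the truth for torsion angles along a chain.

\begin{proposition}[Chain molecules]\label{prop:chain}
Suppose that $A=\sum_iA_i(x_i)+\sum_iU_i(x_i,\dots,x_{i+s})$ with smooth terms and $|\nabla U_i|\le J$. Then $K\le2(s+1)J$, and $\gamma$ is bounded below by a positive constant depending only on $s$ and $J$. Hence $\lambda_*$ is bounded below independently of $m$ and of the $A_i$, for every $J$.
\end{proposition}

\begin{remark}[What is not covered]
Theorem~\ref{th:G} concerns infinitely many replicas, and the $a_i$ are in general not free energies. Both theorems deal with overdamped dynamics and with averages over replicas. The time-relaxed update of the bias, stated as an open problem in \cite{LORS}, is not treated here.
\end{remark}

\section{Proofs}\label{sec:proofs}

Bold letters denote vectors indexed by the replicas, such as $\bz=(\bx,\by)=(z^k)_k$ and $\bF=(F(z^k))_k$. Vectors that have only $\bx$-components are extended by zero in the $\by$-components. Given a smooth positive probability density $\Psi$, we write $\E$ for the expectation under $\Psi$ and $\|\cdot\|$ for the norm of $L^2(\Psi)$.

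\subsection{The two-scale estimates}

Let $\overline\Psi$ be the marginal of $\Psi$ in $\bx$, and let $\mu_\bx=\bigotimes_k\mu_{x^k}$. Set
\begin{gather*}
H_{\rm mic}=\int H\big(\Psi(\cdot|\bx)\,\big|\,\mu_\bx\big)\overline\Psi(\bx)\,d\bx,\qquad
\D_y=\sum_k\big\|\nabla_{y^k}\ln\Psi+\nabla_yV(z^k)\big\|^2,\\
\ff=\big(F(z^k)-\nabla A(x^k)\big)_k,\qquad \bv=\E[\ff\,|\,\bx].
\end{gather*}
The chain rule for entropy gives $H(\Psi|\psi_\infty^{\otimes N})=H(\overline\Psi|1)+H_{\rm mic}$.

\begin{lemma}\label{lem:two}
We have $H_{\rm mic}\le\D_y/(2\rho)$ and $\|\bv\|\le(M/\rho)\sqrt{\D_y}$. If $\Pi=\Pi(\bx)$ is an orthogonal projection of $\R^{Nm}$ of rank at most $p$, then
\[
\|\Pi\ff\|^2\le\frac{M^2}\rho\,(4H_{\rm mic}+2p).
\]
\end{lemma}

\begin{proof}
Fix $\bx$. The measure $\mu_\bx$ satisfies LSI($\rho$), which gives the first bound after integration in $\bx$. The map $\by\mapsto\ff$ is $M$-Lipschitz and has mean zero under $\mu_\bx$. Let $W$ be the distance $W_2$ between $\Psi(\cdot|\bx)$ and $\mu_\bx$. An optimal coupling yields
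\[
|\bv|\le MW,\qquad \E\big[|\Pi\ff|^2\,\big|\,\bx\big]\le2M^2W^2+2\int|\Pi\ff|^2d\mu_\bx .
\]
The last integral is at most $pM^2/\rho$, by the Poincar\'e inequality applied to each coordinate of $\Pi\ff$ in an orthonormal basis of the range of $\Pi$. Talagrand's inequality gives $\E W^2\le2H_{\rm mic}/\rho$, and the two remaining bounds follow.
\end{proof}

\subsection{Proof of the entropy bound in continuous time}\label{sec:cont}

We prove \eqref{eq:main} for $h=0$. The dictionary satisfies
\[
|\nabla\varphi_j|\le1,\qquad|\nabla^2\varphi_j|_\op^2\le\nu_j,\qquad\nu_j\varphi_j^2\le1,\qquad\nu_j\ge4\pi^2 .
\]
Let $\Lambda=\operatorname{diag}(\nu_j)$. Let $\Phi=\Phi(\bx)$ be the $Nm\times p$ matrix such that $\Phi\vartheta=(\nabla B_\vartheta(x^k))_k$ for all $\vartheta\in\R^p$. Define
\[
G=\frac1N\Phi^T\Phi,\qquad R=(G+\eta)^{-1},\qquad S=\frac1N\Phi R\Phi^T,\qquad e_j=\frac1N\sum_k\varphi_j(x^k).
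\]
The diagonal entries of $G$ are at most $1$. Since $u/(u+\eta)^2\le1/(4\eta)$ for $u\ge0$, we have
\begin{equation}\label{eq:alg}
0\preceq S\preceq\mathrm{Id},\qquad(\mathrm{Id}-S)\Phi=\eta\Phi R,\qquad|\Phi R|_\op^2\le\frac N{4\eta}.
\end{equation}
The minimizer $\theta=\theta(\bz)$ in \eqref{eq:LS} satisfies $\Phi\theta=S\bF$, as well as
\begin{equation}\label{eq:normal}
\Phi^T(\bF-\Phi\theta)=N\eta\,\theta,\qquad|\bF-\Phi\theta|^2+N\eta|\theta|^2\le|\bF|^2\le NL^2 .
\end{equation}
The drift of the system is $\ba=-(\nabla V(z^k))_k+\Phi\theta$. It is smooth, so $\Psi_t$ is smooth and positive, and
\[
\partial_t\Psi=\dv(\Psi\br),\qquad\br=\nabla\ln\Psi-\ba .
\]
We write $\D=\|\br\|^2=\D_x+\D_y$, where $\D_x=\|\br_\bx\|^2$ and $\D_y$ is as above.

\begin{lemma}\label{lem:lip}
The differential $D\theta$ satisfies $|\Phi\,D\theta|_\op\le2L\sqrt{\ell/\eta}$. The drift $\ba$ is Lipschitz with constant $3L\sqrt{\ell/\eta}$, and $|\ba|^2\le NL^2$.
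\end{lemma}

\begin{proof}
Let a dot denote the derivative in a unit direction $\dot\bz$. The bound on $\nabla^2\varphi_j$ and the Cauchy--Schwarz inequality give $|\dot\Phi|_\op\le\sqrt\ell$. Differentiating the first identity in \eqref{eq:normal}, we obtain
\[
\Phi\dot\theta=\frac1N\Phi R\,\dot\Phi^T(\bF-\Phi\theta)+S(\dot\bF-\dot\Phi\theta).
\]
By \eqref{eq:alg} and \eqref{eq:normal}, the first term has norm at most $\frac12L\sqrt{\ell/\eta}$. Moreover $|\dot\bF|\le L$ and $|\dot\Phi\theta|\le L\sqrt{\ell/\eta}$. Hence
\[
|\Phi\dot\theta|\le L+\tfrac32L\sqrt{\ell/\eta},\qquad|\dot\ba|\le2L+\tfrac52L\sqrt{\ell/\eta}.
\]
The first two claims follow because $\sqrt{\ell/\eta}\ge4$. The last one follows from $|\bF-\Phi\theta|\le|\bF|$.
\end{proof}

Let $\theta_*$ attain the minimum in \eqref{eq:sigma}, and let $\bw=(\nabla(A-B_{\theta_*})(x^k))_k$. Then
\begin{equation}\label{eq:split}
\bF=\ff+\Phi\theta_*+\bw,\qquad|\bw|^2+N\eta|\theta_*|^2\le N\sigma^2 .
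\end{equation}
The Lyapunov functional is
\[
\boxed{\ \LL(\Psi)=H(\Psi|\psi_\infty^{\otimes N})+\E\,\mathcal P,\qquad
\mathcal P=\frac N{2\eta}\big|\Lambda^{1/2}e+\eta\Lambda^{-1/2}\theta_*\big|^2 .\ }
\]
Introduce
\[
\omega=\theta+\eta^{-1}\Lambda e,\qquad\D'=N\eta\,\|\omega\|^2 .
\]
Since $\nabla\mathcal P=\Phi(\eta^{-1}\Lambda e+\theta_*)$, we have
\begin{equation}\label{eq:grad}
\nabla\ln\frac{\Psi}{\psi_\infty^{\otimes N}}+\nabla\mathcal P=\br+\Phi\omega-\bw .
\end{equation}
The next lemma is the key point: the cross term between $\br$ and $\Phi\omega$ is a square, up to a remainder that does not grow with $N$.

\begin{lemma}[The dissipation identity]\label{lem:key}
For every smooth positive probability density $\Psi$,
\[
\E[\br\cdot\Phi\omega]=\D'-\E\,T,\qquad\text{where }\ |T|\le p^2L^2+2\ell/\eta .
\]
\end{lemma}

\begin{proof}
We have $\br_\bx=\nabla_\bx\ln\Psi+\bF-\Phi\theta$. An integration by parts and \eqref{eq:normal} give
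\[
\E[\br\cdot\Phi\omega]=\E\big[N\eta\,\omega\cdot\theta-\dv_\bx(\Phi\omega)\big].
\]
As $\Delta\varphi_j=-\nu_j\varphi_j$, the divergence equals $-N\omega\cdot\Lambda e+T$, with
\[
T=\tr(\Phi\,D_\bx\omega)=\tr(\Phi\,D_\bx\theta)+\eta^{-1}\tr(\Lambda G).
\]
The identity follows from $\eta\theta+\Lambda e=\eta\omega$. The matrix $\Phi\,D_\bx\theta$ has rank at most $p$, so Lemma~\ref{lem:lip} gives $|T|\le2pL\sqrt{\ell/\eta}+\ell/\eta\le p^2L^2+2\ell/\eta$.
\end{proof}

We now show that the two dissipation terms control $\LL$.

\begin{lemma}\label{lem:coer}
Let $Q^2=|\Phi(\theta-\theta_*)|^2+N\eta|\theta-\theta_*|^2$. For every smooth positive probability density $\Psi$,
\begin{gather}
\E\,Q^2\le\frac{M^2}\rho(8H_{\rm mic}+4p)+2N\sigma^2,\label{eq:Q}\\
\LL\le\frac{\D+\D'}{2\lambda}+\frac1{\pi^2}\Big(N\sigma^2+\frac{pM^2}\rho\Big).\label{eq:coer}
\end{gather}
\end{lemma}

\begin{proof}
Take the scalar product of the first identity in \eqref{eq:normal} with $\theta-\theta_*$, and use \eqref{eq:split}:
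\[
Q^2=\Phi(\theta-\theta_*)\cdot(\ff+\bw)-N\eta(\theta-\theta_*)\cdot\theta_*\le Q\big(|\Pi\ff|+\sqrt N\sigma\big).
\]
Here $\Pi$ is the orthogonal projection on the range of $\Phi$. It depends only on $\bx$, so \eqref{eq:Q} follows from Lemma~\ref{lem:two}.

We bound the three parts of $\LL=H_{\rm mic}+H(\overline\Psi|1)+\E\mathcal P$ in turn. The first is at most $\D/(2\rho)$.

For the second, note that $S$ depends only on $\bx$. Therefore
\[
\E[\br_\bx|\bx]=\nabla\ln\overline\Psi+(\mathrm{Id}-S)(\bv+\Phi\theta_*+\bw).
\]
By \eqref{eq:alg} and \eqref{eq:split}, we have $|(\mathrm{Id}-S)(\Phi\theta_*+\bw)|\le\frac12\sqrt{N\eta}|\theta_*|+|\bw|\le\sqrt{2N}\sigma$. Lemma~\ref{lem:two} then gives
\[
\|\nabla\ln\overline\Psi\|\le\sqrt{\D_x}+\frac M\rho\sqrt{\D_y}+\sqrt{2N}\sigma\le\sqrt{\kappa\D}+\sqrt{2N}\sigma .
\]
The logarithmic Sobolev inequality on $\T^{Nm}$ yields $H(\overline\Psi|1)\le(\kappa\D+2N\sigma^2)/(4\pi^2)$.

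For the third, write $\Lambda e+\eta\theta_*=\eta\big(\omega-(\theta-\theta_*)\big)$ and use $\Lambda\succeq4\pi^2$. With \eqref{eq:Q}, this gives
\[
\E\mathcal P\le\frac{\D'+\E Q^2}{4\pi^2}\le\frac1{4\pi^2}\Big(\D'+\frac{4M^2}{\rho^2}\D+\frac{4pM^2}\rho+2N\sigma^2\Big).
\]
In the sum of the three bounds, the coefficients of $\D$ and $\D'$ are at most $\frac1{2\rho}+\frac{5\kappa}{4\pi^2}$. This is at most $\frac1{2\lambda}$, which proves \eqref{eq:coer}.
\end{proof}

We can now conclude. By \eqref{eq:grad} and Lemma~\ref{lem:key},
\begin{equation}\label{eq:dL}
\frac{d\LL}{dt}=-\E\big[(\br+\Phi\omega-\bw)\cdot\br\big]
\le-\frac34\D-\D'+N\sigma^2+p^2L^2+\frac{2\ell}\eta .
\end{equation}
Since $\lambda\le3$, we have $\lambda/\pi^2\le1/2$, and \eqref{eq:coer} implies
\begin{equation}\label{eq:coer2}
\tfrac12(\D+\D')\ge\lambda\LL-\tfrac12N\sigma^2-pM^2/\rho .
\end{equation}
Hence $\frac{d}{dt}\LL\le-\lambda\LL+2N\sigma^2+C_1$. At the initial time we use
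\[
\mathcal P/N\le\eta^{-1}e\cdot\Lambda e+\eta\,\theta_*\cdot\Lambda^{-1}\theta_*\le p/\eta+\sigma^2 .
\]
Since $NE(t)\le\LL(\Psi_t)$, Gronwall's lemma gives \eqref{eq:main} for $h=0$.

\subsection{Proof of the entropy bound for the Euler scheme}

Let $h>0$ and $t_j=jh$. On $[t_j,t_{j+1}]$, interpolate the scheme by
\[
\bZ_t=\bZ_{t_j}+(t-t_j)\,\ba(\bZ_{t_j})+\sqrt2\,(\mathbf W_t-\mathbf W_{t_j}).
\]
Its density $\Psi_t$ is smooth and positive, and is continuous in time for the uniform norm. Between grid times it solves
\[
\partial_t\Psi=\dv\big(\Psi(\br-\bd)\big),\qquad
\bd(t,\bz)=\E\big[\ba(\bZ_{t_j})-\ba(\bZ_t)\,\big|\,\bZ_t=\bz\big].
\]
Lemma~\ref{lem:lip} and the condition $hL^2\le1$ give
\[
\|\bd\|^2\le\frac{9L^2\ell}\eta\big(h^2NL^2+2N(m+n)h\big)\le\frac{27L^2\ell}\eta N(m+n)h .
\]
By \eqref{eq:grad}, the derivative of $\LL$ contains the additional term $\E[(\br+\Phi\omega-\bw)\cdot\bd]$ compared with \eqref{eq:dL}. As $|G|_\op\le p$, we have $\|\Phi\omega\|^2\le p\D'/\eta$. By Young's inequality, the additional term is at most
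\[
\frac14\D+\frac12\D'+\frac12N\sigma^2+\Big(\frac32+\frac p{2\eta}\Big)\|\bd\|^2
\le\frac14\D+\frac12\D'+\frac12N\sigma^2+NC_2h ,
\]
where we used $p/\eta\ge2$. Together with \eqref{eq:dL} and \eqref{eq:coer2}, this yields
\[
\frac{d\LL}{dt}\le-\lambda\LL+2N\sigma^2+C_1+NC_2h .
\]
The bound \eqref{eq:main} follows as before.

\subsection{Convergence of the biasing force and proof of Corollary~\ref{cor:poly}}

Estimate \eqref{eq:Q} controls the biasing force at the positions of the replicas. A covering argument extends this control to the whole torus. For $\vartheta\in\R^p$, set
\[
u_\vartheta=\min\big(1,|\nabla B_\vartheta-\nabla A|^2\big),\qquad
\Gamma_\vartheta(\bx)=\frac N2\int_{\T^m}u_\vartheta-\sum_ku_\vartheta(x^k).
\]
Under $\psi_\infty^{\otimes N}$ the $x^k$ are independent and uniform. Since $e^{-u}\le1-u/2$ on $[0,1]$, we get $\int e^{\Gamma_\vartheta}\psi_\infty^{\otimes N}\le1$.

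The map $\vartheta\mapsto\Gamma_\vartheta$ is $3N\sqrt p$-Lipschitz, and $|\theta|\le L/\sqrt\eta$ by \eqref{eq:normal}. The ball of radius $L/\sqrt\eta$ contains a net of mesh $1/(N\sqrt p)$ with at most $(3LN\sqrt{p/\eta})^p$ points. Apply the variational inequality $\E g\le H(\Psi|\pi)+\ln\int e^g\pi$, with $\pi=\psi_\infty^{\otimes N}$ and $g$ the maximum of $\Gamma_\vartheta$ over this net. We obtain
\[
\E\,\Gamma_\theta\le NE(t)+p\ln\big(3LN\sqrt{p/\eta}\big)+3 .
\]
On the other hand, $\sum_ku_\theta(x^k)\le|\Phi(\theta-\theta_*)-\bw|^2\le2Q^2+2N\sigma^2$. Using \eqref{eq:Q} and $H_{\rm mic}\le NE(t)$, we arrive at \eqref{eq:force}. This completes the proof of Theorem~\ref{th:LS}.

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Given an integer $q_0\ge1$, take all the nonzero wave vectors, up to sign, with at most $s$ nonzero entries and with $|q|_\infty\le q_0$. Then
\[
p\le(1+2mq_0)^s,\qquad\ell\le4\pi^2sq_0^2\,p .
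\]
Convolve $A$ in each variable with the Fej\'er kernel of order $q_0$. As $A$ has order $s$, the result equals some $B_\vartheta$ up to a constant. The kernel is bounded by $1/(4q_0u^2)$ at $u\in[-\frac12,\frac12]$, so its second moment is at most $1/(4q_0)$. Moreover,
\[
\nabla^2A=\int\nabla_x^2V\,d\mu_x-\operatorname{Cov}_{\mu_x}(F)
\]
has operator norm at most $2L^2$. Hence $\|\nabla A-\nabla B_\vartheta\|_{L^\infty}^2\le mL^4/q_0$. By orthogonality, $|\vartheta|^2=2\|\nabla B_\vartheta\|_{L^2}^2\le2L^2$. Therefore
\[
\sigma^2\le mL^4/q_0+2\eta L^2 .
\]
For uniform initial data, $E(0)=\int(V-A)\le L\sqrt n$. Also $1/\lambda$ is polynomial in $L$ and $1/\rho$. Choose first $q_0$ and $\eta$, then $N$ and $h$, and finally $t$, so that each term in \eqref{eq:main} and \eqref{eq:force} is small enough. All of $q_0,1/\eta,N,1/h,t$ and $p$ can be taken polynomial in $m+n,L,1/\rho,1/\delta$. There are $t/h$ steps, each of polynomial cost.
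\end{proof}

\subsection{Proof of Theorem~\ref{th:G}}

We use Lemma~\ref{lem:two} with $N=1$. Let $b=(b_1,\dots,b_m,0)$, and set
\[
r=\nabla\ln\psi+\nabla V-b,\qquad\D=\|r\|^2=\D_x+\D_y .
\]
Equation \eqref{eq:G} reads $\partial_t\psi=\dv(\psi r)$. By the definition of $b_i$,
\begin{equation}\label{eq:ri}
\E[r_i\,|\,x_i]=\partial_i\ln\psi^i .
\end{equation}
Thus each $\psi^i$ solves the heat equation, as observed in \cite{CL}. The main step is the following functional inequality.

\begin{lemma}\label{lem:G}
For every smooth positive probability density $\psi$, with $b_i=\E_\psi[\partial_iV|x_i]$,
\[
H(\psi|\psi_*)\le\frac{\D}{2\lambda_*}+\frac K2\sum_i\|\psi^i-1\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Let $\overline\psi$ be the marginal of $\psi$ in $x$. Set
\[
\beta_i=\E[\partial_iA\,|\,x_i],\qquad
\overline\D=\sum_i\big\|\partial_i\ln\overline\psi+\partial_iA-\beta_i\big\|^2 .
\]

\emph{Step 1: elimination of $y$.} With $v=\E[F|x]-\nabla A$, we have $b_i=\beta_i+\E[v_i|x_i]$. It follows that
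\[
\partial_i\ln\overline\psi+\partial_iA-\beta_i=\E[r_i|x]-\big(v_i-\E[v_i|x_i]\big).
\]
Lemma~\ref{lem:two} gives $\overline\D^{1/2}\le\sqrt{\D_x}+\|v\|\le\sqrt{\kappa\D}$.

\emph{Step 2: a reference measure adapted to $\psi$.} The function $\beta_i$ need not be a derivative on the circle. Let $c_i=\int_\T\beta_i$, and define $B=\sum_iB_i(x_i)$ by $B_i'=\beta_i-c_i$. The additive constant is chosen so that $\pi_B=e^{-A+B}$ is a probability density.

We have $|\partial_iA-\beta_i|\le K$. Subtracting from $\partial_iA-\beta_i$ its mean in $x_i$ gives exactly $\partial_i(A-B)$. Hence $|\partial_i(A-B)|\le2K$, so that $B\in\mathcal B$. The norm of $\partial_i(A-B)$ in $L^2(dx_i)$ is at most $K$, so that the oscillation of $A-B$ in the variable $x_i$ is at most $K/2$. The same argument applies to $A-a$, where $a=\sum_ia_i$. In particular, $\operatorname{osc}(B_i-a_i)\le K$.

Let $g=\overline\psi/\pi_B$, so that $\partial_i\ln\overline\psi+\partial_iA-\beta_i=\partial_i\ln g-c_i$. Freeze all coordinates except $x_i$. Since $\int_\T\partial_ig\,dx_i=0$,
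\begin{align*}
\int_\T(\partial_i\ln g-c_i)^2g\,\pi_B\,dx_i
&\ge\Big(\min_{x_i}\pi_B\Big)\int_\T\big((\partial_i\ln g)^2+c_i^2\big)g\,dx_i\\
&\ge e^{-K/2}\int_\T(\partial_i\ln g)^2g\,\pi_B\,dx_i .
\end{align*}
Integrating over the other coordinates and summing over $i$, we obtain
\[
\overline\D\ge e^{-K/2}I(\overline\psi|\pi_B)\ge2\gamma e^{-K/2}H(\overline\psi|\pi_B).
\]

\emph{Step 3: return to the stationary state.} The $x$-marginal of $\psi_*$ is $\pi_a=e^{-A+a}$, and its one-dimensional marginals are uniform. Since $\int(B-a)\pi_a=-H(\pi_a|\pi_B)$,
\[
H(\overline\psi|\pi_a)=H(\overline\psi|\pi_B)-H(\pi_a|\pi_B)+\sum_i\int_\T(B_i-a_i)(\psi^i-1).
\]
The last sum is at most $\frac K2\sum_i\|\psi^i-1\|_{L^1}$. Finally, $H(\psi|\psi_*)=H(\overline\psi|\pi_a)+H_{\rm mic}$ and $H_{\rm mic}\le\D/(2\rho)$. The three steps together give the lemma.
\end{proof}

We have $\nabla\ln(\psi/\psi_*)=r+b-\nabla a$. With \eqref{eq:ri}, this gives
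\[
\frac d{dt}H(\psi_t|\psi_*)=-\D-\sum_i\int_\T(b_i-a_i')\,\partial_i\psi^i .
\]
Both $b_i$ and $a_i'$ are averages of $\partial_iV$ at fixed $x_i$, so $|b_i-a_i'|\le K_V$. By the heat equation and Wirtinger's inequality,
\[
2\pi\|\psi^i_t-1\|_{L^1}\le\|\partial_i\psi^i_t\|_{L^2}\le e^{-4\pi^2t}\|\partial_i\psi^i_0\|_{L^2}.
\]
Using Lemma~\ref{lem:G}, $K\le K_V$ and $\lambda_*\le\gamma\le4\pi^2$, we get
\[
\frac d{dt}H(\psi_t|\psi_*)\le-2\lambda_*H(\psi_t|\psi_*)+(1+2\pi)K_VJ_0\,e^{-4\pi^2t}.
\]
The first estimate of the theorem follows from Gronwall's lemma. For the second, apply Pinsker's inequality to $\partial_iV$ under the conditional laws of $\psi_t$ and $\psi_*$ given $x_i$. Then integrate against $\psi^i_t$ and use the chain rule for entropy.

\appendix
\section{A logarithmic Sobolev inequality for chains}

We prove Proposition~\ref{prop:chain}. Inequalities of this kind go back to Zegarlinski \cite{Ze}. We give a proof by the martingale method of Lu and Yau \cite{LY}, because we need uniformity over $\mathcal B$. Below, $C$ and $\alpha\in(0,1)$ depend only on $s$ and $J$, and we may assume $s\geq1$.

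The bound on $K$ holds because each coordinate appears in at most $s+1$ of the $U_i$. Let $B\in\mathcal B$. Then $|A_i'-B_i'|\le2K+(s+1)J$. Group the coordinates into consecutive blocks $\zeta_1,\zeta_2,\dots$ of size at most $s$, all but the last of size $s$. The potential $A-B$ is then a sum of nearest-neighbor terms with gradients bounded by $C$. Hence $\pi=e^{-A+B}$ is the law of a Markov chain whose initial density and transition densities $P_j(\zeta_j,\zeta_{j+1})$ take values in $[\alpha,1/\alpha]$. In addition, $\varsigma_j=\nabla_{\zeta_j}\ln P_j$ satisfies $|\varsigma_j|\le C$ and $\E_\pi[\varsigma_j|\zeta_{\le j}]=0$. We set $\varsigma_j=0$ for the last block.

Let $\nu=g\pi$ be a smooth positive probability density, and let $g_j=\E_\pi[g|\zeta_{\le j}]$ with $g_0=1$. Define
\[
H_j=\E_\nu\ln\frac{g_j}{g_{j-1}},\qquad I_j=\E_\nu|\nabla_{\zeta_j}\ln g|^2 ,
\]
both taken to be zero beyond the last block. Then $H(\nu|\pi)=\sum_jH_j$ and $I(\nu|\pi)=\sum_jI_j$. The Holley--Stroock bound for one block gives $H_j\le C\,\E_\nu|\nabla_{\zeta_j}\ln g_j|^2$. Differentiating under the integral sign, we also have
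\[
\nabla_{\zeta_j}\ln g_j=\E_\nu\big[\nabla_{\zeta_j}\ln g+\varsigma_j\,\big|\,\zeta_{\le j}\big].
\]

Fix an integer $u\ge1$. Let $\overline\varsigma_j$ be the conditional expectation of $\varsigma_j$ under $\pi$, given all blocks outside the window $\{j+1,\dots,j+u\}$. It vanishes if the window reaches the end of the chain. Otherwise it depends only on $\zeta_j$ and $\zeta_{j+u+1}$. In that case, Doeblin's contraction shows that the $u$-step transition density from $\zeta_{j+1}$ to $\zeta_{j+u+1}$ has oscillation at most $\alpha^{-1}(1-\alpha)^{u-1}$ in its first variable. Since $\varsigma_j$ is centered, this gives $|\overline\varsigma_j|\le C(1-\alpha)^u$.

Apply Pinsker's inequality and the Holley--Stroock bound in the window, conditionally on the other blocks. For a constant $C_u$ that also depends on $u$,
\[
\E_\nu\big|\E_\nu[\varsigma_j-\overline\varsigma_j|\zeta_{\le j}]\big|^2\le C_u\sum_{l=1}^uI_{j+l}.
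\]
Apply Pinsker's inequality to the law of the next $u+1$ blocks given $\zeta_{\le j}$:
\[
\E_\nu\big|\E_\nu[\overline\varsigma_j|\zeta_{\le j}]\big|^2\le C(1-\alpha)^{2u}\sum_{l=1}^{u+1}H_{j+l}.
\]
Summing over $j$, we obtain
\[
H(\nu|\pi)\le C(1+uC_u)\,I(\nu|\pi)+C(u+1)(1-\alpha)^{2u}H(\nu|\pi).
\]
For $u$ large enough, depending only on $s$ and $J$, the last coefficient is at most $1/2$. This proves the proposition.

\end{document}
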